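\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{df}{Def}[section]
\newtheorem{teo}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem{example}[df]{Example}
\newcommand{\gap}{[\phantom{a}]}

\title{A short proof that modest syntactical trees of Independence-Friendly logic are first-order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbero proved that a regular sentence of Independence-Friendly (IF) logic can be rewritten as a first-order sentence whenever its syntactical tree is \emph{modest}, that is, free of signalling, Henkin, generalized Henkin and coordinated patterns. His proof is a long reduction to a theorem of Sevenster on quantifier prefixes.

We give a direct proof, consisting of two short lemmas and an induction on the size of a formula. It uses the same equivalence rules, but needs neither prenex forms nor Sevenster's theorem. The induction also settles a conjecture of Barbero on trees without conjunctions.
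\end{abstract}

\section{Introduction}

In $IF$ logic (\cite{HinSan1989}, \cite{Hod97}) a quantifier $(\exists v/V)$ asks for a witness chosen without knowledge of the variables in $V$. Two well-known uses of this device lead outside first-order logic:
\[
\forall x\exists u\forall y(\exists v/\{x,u\})\psi
\qquad\text{and}\qquad
\forall x\exists u(\exists v/\{x\})\psi .
\]
The first expresses the partially ordered quantifier of Henkin (\cite{Hen1961}). In the second, $u$ can signal to $v$ something about the hidden value of $x$. Sevenster (\cite{Sev2014}) showed that, for prenex sentences without requantified variables, there are no other obstacles: a prefix that avoids both patterns has only first-order expressive power.

Outside prenex form, the choice of a disjunct can also carry information (\cite{Jan2002}), and small changes in a slash set matter. Compare the trees
\begin{gather}
\forall x\forall y\bigl((\exists u/\{x\})\gap\lor\forall z(\exists v/\{x,y\})\gap\bigr),\label{HARD}\\
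\forall x\forall y\bigl((\exists u/\{x\})\gap\lor\forall z(\exists v/\{x\})\gap\bigr),\label{EASY}
\end{gather}
whose gaps are to be filled with quantifier-free formulas. Neither contains a Henkin or signalling pattern. Yet Barbero (\cite{Bar2016}) described an NP-complete problem by means of (\ref{HARD}), whereas (\ref{EASY}) yields only first-order properties. He introduced two further patterns, \emph{generalized Henkin} and \emph{coordinated}, and proved that the \emph{modest} trees, which avoid all four, are first-order (\cite{Bar2016}, Theorem 6.13). This is the theorem we reprove. The hardness results of that paper are independent of it and are not treated here.

The only earlier proof we know of (\cite{Bar2016}, Appendix A) brings a modest sentence into modest prenex form and then applies Sevenster's theorem. The difficulty is that extracting a quantifier may create a forbidden pattern. To control this, the proof uses six lemmas, a normal form that is restored after each step, a case analysis of the patterns that might arise, and a termination argument with two counters.

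We work from the root instead. We show that a modest formula either splits into two smaller ones, or has an existential quantifier that depends on nothing, or has a universal quantifier on which every existential one depends. In the last two cases we move that quantifier to the front and continue with its scope. The formulas left to be treated always come from the previous one by \emph{deleting} nodes. Deletion cannot create a pattern, so the difficulty above never arises.

Several ingredients are borrowed. The rules come from \cite{CaiDecJan2009}, \cite{ManSanSev2011} and \cite{Bar2016}. Reordering quantifiers in the absence of Henkin and signalling patterns is the method of \cite{Sev2014}, and distribution over conjunctions already serves in one subcase of Barbero's proof. The link between nested dependence sets and linear prefixes is classical (see \cite{Wal1970}). Our contribution is lemma \ref{COMMON} and the induction built on it.

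Sections \ref{SEM}--\ref{TREES} recall the logic, the rules and the theorem. The proof occupies section \ref{PROOF}. Section \ref{SINGLE} applies the same induction to some trees that are not modest. The rules are known, but for completeness we verify them in appendix \ref{SOUND}.

\section{$IF$ logic}\label{SEM}

\textbf{$IF$ formulas} are built from first-order literals by $\land$, $\lor$ and the quantifiers $(\forall v/V)$, $(\exists v/V)$, where the \textbf{slash set} $V$ is a finite set of variables. We omit empty slash sets, and call a formula \textbf{first-order} if all its slash sets are empty. Occurrences in slash sets count when determining free variables. A sentence is \textbf{regular} if no quantifier lies in the scope of another quantifier on the same variable.

A \textbf{team} on a (nonempty) structure $M$ is a set $X$ of assignments with a common domain. A function $F:X\to M$ is \textbf{$V$-uniform} if $F(s)=F(s')$ whenever $s$ and $s'$ agree outside $V$. Put
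\[
X[M/v]=\{s(m/v)\mid s\in X,\ m\in M\},\qquad X[F/v]=\{s(F(s)/v)\mid s\in X\}.
\]

\begin{df}
The relation $M,X\models\varphi$ holds:
\begin{itemize}[nosep]
\item for a literal, if every $s\in X$ satisfies it;
\item for $\psi\land\chi$, if $M,X\models\psi$ and $M,X\models\chi$;
\item for $\psi\lor\chi$, if $X=Y\cup Z$ with $M,Y\models\psi$ and $M,Z\models\chi$;
\item for $(\forall v/V)\psi$, if $M,X[M/v]\models\psi$;
\item for $(\exists v/V)\psi$, if $M,X[F/v]\models\psi$ for some $V$-uniform $F$.
\end{itemize}
A sentence is \textbf{true} in $M$ if the team $\{\emptyset\}$ satisfies it. Two sentences are \textbf{equivalent} if they are true in the same structures.
\end{df}

Satisfaction passes to subteams (\emph{downward closure}). A team satisfies a first-order formula exactly when all its members do so in Tarski's sense (\emph{flatness}). See \cite{CaiDecJan2009} or \cite{ManSanSev2011} for both facts.

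\section{Equivalence rules}\label{RULES}

Each rule below is an instance of one listed in section 3 of \cite{Bar2016}. The symbol $\circ$ stands for $\land$ or $\lor$, and its two arguments may come in either order. The formula $\chi|_u$ results from adding $u$ to every nonempty slash set of $\chi$.

\begin{prop}\label{EQ}
If one regular sentence is obtained from another by one of the following replacements of a subformula, then the two are equivalent.
\begin{enumerate}[label=\textup{R\arabic*.},leftmargin=*]
\item Renaming a bound variable, throughout its scope, to a new variable.
\item $(\exists u/U)\psi\circ\chi\ \mapsto\ (\exists u/U)(\psi\circ\chi|_u)$, if $u$ occurs in neither $\chi$ nor $U$.
\item $(Qa/A)(\exists u/U\cup\{a\})\psi\ \mapsto\ (\exists u/U)(Qa/A\cup\{u\})\psi$, if $a\notin U$.
\item $\forall x\psi\circ\chi\ \mapsto\ \forall x(\psi\circ\chi)$, if $\chi$ is first-order and does not contain $x$.
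\item $\forall y\forall x\psi\ \mapsto\ \forall x\forall y\psi$.
\item $\forall x(\psi\land\chi)\ \mapsto\ \forall x\psi\land\forall x\chi$.
\item $(\forall x/V)\psi\ \mapsto\ \forall x\psi$.
\item $(\exists u/U)\psi\ \mapsto\ \exists u\psi$, if all variables in $U$ are existentially quantified.
\end{enumerate}
\end{prop}

\section{Syntactical trees and their patterns}\label{TREES}

We identify a formula with its syntactical tree, and say that a node is \textbf{above} the nodes in its scope. If two nodes lie on no common branch, the lowest node above both is a connective, their \textbf{fork}. A \textbf{tree prefix} is a tree of quantifiers and connectives with gaps as leaves. Its \textbf{completions} are the sentences obtained by filling the gaps with quantifier-free formulas. It is \textbf{regular} if its completions are regular sentences, and \textbf{in FO} if each of them defines a first-order class of finite structures.

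We refer to an occurrence of a quantifier by its variable.

\begin{df}
A quantifier $(Qv/V)$ \textbf{depends on} a quantifier $a$ if $a$ is above it and $a\notin V$. For an existential quantifier $u$ of a formula or tree $\theta$, let $D(u)$ be the set of universal quantifiers of $\theta$ on which $u$ depends. A \textbf{crossing} $(x,u;y,v)$ consists of existential quantifiers $u,v$ and universal quantifiers $x\in D(u)\setminus D(v)$ and $y\in D(v)\setminus D(u)$.
\end{df}

When $\theta$ is a subformula, only the quantifiers \emph{inside} $\theta$ count, both here and in the next definition.

\begin{df}\label{PATTERNS}
\begin{enumerate}[a)]
\item A \textbf{signalling} pattern consists of existential quantifiers $u,v$ such that $v$ depends on $u$, together with some $x\in D(u)\setminus D(v)$.
\item A \textbf{Henkin} pattern is a crossing $(x,u;y,v)$ in which $u,v$ lie on a common branch and neither depends on the other.
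\item A \textbf{generalized Henkin} pattern is a crossing $(x,u;y,v)$ in which $u,v$ lie on no common branch, together with a connective below $x$ and above both $u$ and $v$.
\item A \textbf{coordinated} pattern is a crossing $(x,u;y,v)$ in which $u,v$ lie on no common branch, together with a universal quantifier $t\notin D(u)\cup D(v)$ and a disjunction below $t$ and above both $u$ and $v$.
\end{enumerate}
A formula or tree is \textbf{modest} if it contains none of these patterns.
\end{df}

These are the definitions of \cite{Bar2016}, section 6, in shorter notation. In c) and d) that paper requires that the quantifiers not lie all on one branch. This is the same condition, since each universal quantifier involved is above $u$ or $v$.

A pattern is determined by scope and dependence among its own nodes. Hence \emph{modesty survives the deletion of nodes}, as long as these two relations are unchanged on the nodes that remain.

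\begin{teo}[Barbero]\label{MAIN}
\begin{enumerate}[a)]
\item Every regular, modest tree prefix is in FO.
\item The rules R1--R8 transform every regular, modest sentence into an equivalent first-order sentence.
\end{enumerate}
\end{teo}

\section{Proof of theorem \ref{MAIN}}\label{PROOF}

\begin{lem}\label{NESTED}
Let $u,v$ be existential quantifiers of a formula that has no signalling or Henkin pattern.
\begin{enumerate}[a),nosep]
\item If $v$ depends on $u$, then $D(u)\subseteq D(v)$.
\item If $u,v$ lie on a common branch, one of $D(u),D(v)$ contains the other.
\end{enumerate}
\end{lem}

\begin{proof}
Part a) says that there is no signalling pattern. If $D(u)$ and $D(v)$ are incomparable, then $u,v$ belong to a crossing, and by a) neither depends on the other. On a common branch this would be a Henkin pattern.
\end{proof}

The next lemma is the only place where we use the other two patterns.

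\begin{lem}\label{COMMON}
Let $\theta=\forall x_1\dots\forall x_k\psi$ be modest, where $k\geq1$ and $\psi$ is a disjunction or begins with an existential quantifier. Suppose that $\theta$ has existential quantifiers, and that all the sets $D(u)$ are nonempty. Then these sets have a common member.
\end{lem}

\begin{proof}
Choose $u$ with $D(u)$ minimal under inclusion, and let $x$ be the topmost member of $D(u)$. Suppose that $x\notin D(v)$ for some $v$. By minimality there is a $y\in D(v)\setminus D(u)$, so $(x,u;y,v)$ is a crossing. By lemma \ref{NESTED}, $u$ and $v$ lie on no common branch. All the $x_i$ are above their fork.

If $u$ depended on some $x_i$, then $x$, being topmost, would be among the $x_i$, and $(x,u;y,v)$ would give a generalized Henkin pattern. So $u$ depends on no $x_i$. Neither does $v$, since otherwise $(x_i,v;x,u)$ would give such a pattern.

If $\psi$ is a disjunction, then this disjunction, $x_1$ and the crossing $(x,u;y,v)$ form a coordinated pattern. If $\psi$ begins with an existential quantifier $e$, then $D(e)\subseteq\{x_1,\dots,x_k\}$. Thus $D(e)$ and $D(u)$ are nonempty and disjoint, although $e$ and $u$ lie on a common branch; this contradicts lemma \ref{NESTED}. Hence $x$ belongs to every $D(v)$.
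\end{proof}

\begin{prop}\label{INDUCTION}
Let $\theta$ be a modest subformula of a regular sentence, such that
\begin{enumerate}[(i),nosep]
\item the quantifiers of $\theta$ bind distinct variables, and
\item no slash set in $\theta$ contains a variable universally quantified above $\theta$.
\end{enumerate}
Then the rules, applied within $\theta$, turn it into a formula whose slash sets contain only existentially quantified variables.
\end{prop}

\begin{proof}
By (i) and regularity, a variable bound in $\theta$ does not occur in $\theta$ outside its own quantifier and the scope of that quantifier. So, when we move a quantifier upwards in $\theta$, the conditions on occurrences in R2 and R4 hold, and the sentence stays regular.

We use induction on the number of nodes of $\theta$. First empty the slash sets of its universal quantifiers by R7. If $\theta$ has no existential quantifier, we are done. Otherwise write $\theta=\forall x_1\dots\forall x_k\psi$, where $k\geq0$ and $\psi$ does not begin with a universal quantifier. Apply the first of the following cases that fits.

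\medskip\noindent
\emph{Case 1: $\psi=\psi_1\circ\psi_2$, where $\circ$ is $\land$ or $k=0$.}
Applying R6 $k$ times gives
\[
\forall x_1\dots\forall x_k\psi_1\ \circ\ \forall x_1\dots\forall x_k\psi_2 .
\]
Each side comes from $\theta$ by deleting nodes, so it is modest and satisfies (i) and (ii). Apply the induction hypothesis to each side.

\medskip\noindent
\emph{Case 2: $D(u)=\emptyset$ for some $u$.}
Choose such a $u$ with no other above it. By lemma \ref{NESTED}a), $u$ depends on no quantifier of $\theta$, so its slash set contains every variable quantified above it in $\theta$. Move $u$ to the front of $\theta$, passing connectives by R2 and quantifiers by R3. We get $(\exists u/U)\theta'$, where $\theta'$ is $\theta$ with this quantifier deleted and the variable $u$ added to some slash sets. The variables left in $U$ are quantified above $\theta$, hence existential by (ii). The formula $\theta'$ is modest and satisfies (i). It also satisfies (ii), because $u$ is existential. Apply the induction hypothesis to $\theta'$.

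\medskip\noindent
\emph{Case 3: neither of the above.}
Then $\psi$ is a disjunction or begins with an existential quantifier. Also $k\geq1$, since for $k=0$ these possibilities fall under cases 1 and 2. Lemma \ref{COMMON} gives a universal quantifier $x$ on which every existential quantifier of $\theta$ depends. Thus $x$ occurs in no slash set, and outside its scope $\theta$ has only universal quantifiers, with empty slash sets. So R4 and R5 move $x$ to the front of $\theta$. We get $\forall x\theta'$, where $\theta'$ is $\theta$ with this quantifier deleted. The formula $\theta'$ is modest and satisfies (i). It also satisfies (ii), because $x$ is in no slash set. Apply the induction hypothesis to $\theta'$.
\end{proof}

\begin{proof}[Proof of theorem \ref{MAIN}]
b) By R1, let the quantifiers of the sentence bind distinct variables. Proposition \ref{INDUCTION} then applies to the whole sentence, for which (ii) is vacuous. Afterwards R7 and R8 empty all the slash sets.

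a) Quantifier-free formulas contribute no node to a pattern. So the completions of a regular, modest tree prefix are regular and modest, and b) applies.
\end{proof}

\begin{example}
Fill the gaps of (\ref{EASY}) with $\alpha$ and $\beta$. Then $D(u)=\{y\}$ and $D(v)=\{y,z\}$, and the proof produces in turn
\begin{align*}
&\forall y\forall x\bigl((\exists u/\{x\})\alpha\lor\forall z(\exists v/\{x\})\beta\bigr)&&\text{(case 3)}\\
&\forall y\exists u\forall x\bigl(\alpha\lor\forall z(\exists v/\{x,u\})\beta\bigr)&&\text{(case 2, R7)}\\
&\forall y\exists u\forall z\forall x\bigl(\alpha\lor(\exists v/\{x,u\})\beta\bigr)&&\text{(case 3)}\\
&\forall y\exists u\forall z(\exists v/\{u\})\forall x(\alpha\lor\beta)&&\text{(case 2, R7)}\\
&\forall y\exists u\forall z\exists v\forall x(\alpha\lor\beta)&&\text{(R8).}
\end{align*}
In (\ref{HARD}), instead, $D(u)=\{y\}$ and $D(v)=\{z\}$ are disjoint, and no step is available.
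\end{example}

\section{Disjunction-free and conjunction-free trees}\label{SINGLE}

Theorem \ref{MAIN} is now proved. We add two by-products, which concern special generalized Henkin patterns named in \cite{Bar2016}, section 8.

\begin{df}
Let $(x,u;y,v)$ be a crossing in which $u,v$ have a fork $c$. It is a \textbf{GH2($\lor$)} pattern if $c$ is a disjunction below both $x$ and $y$. It is a \textbf{GH3} pattern if $c$ is a conjunction below an existential quantifier $e$ such that $x,y\in D(e)$ and neither $u$ nor $v$ depends on $e$.
\end{df}

\begin{teo}\label{EXTRA}
A regular tree prefix without signalling or Henkin patterns is in FO if
\begin{enumerate}[1),nosep]
\item it has no disjunction and no GH3 pattern, or
\item it has no conjunction and no GH2($\lor$) or coordinated pattern.
\end{enumerate}
\end{teo}

Part 1) removes the hypothesis on GH1($\land$) patterns from Theorem 8.4 of \cite{Bar2016}, and part 2) is Conjecture 8.6 there.\footnote{That paper attributes the GH3 pattern to work of Jaakkola and Barbero, which we have not seen.}

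\begin{proof}
Run the induction of proposition \ref{INDUCTION} on a completion, counting the formulas in the gaps as leaves. We may allow any first-order formula as a leaf, since the steps of the induction leave it untouched. The hypotheses survive the deletion of nodes, so only case 3 needs attention. If just one of the sets $D(u)$ is minimal, any member of it serves as $x$. So assume that $D(u)$ and $D(v)$ are distinct and minimal. By lemma \ref{NESTED}, $u$ and $v$ have a fork.

1) Here $\psi$ begins with an existential quantifier $e$. Lemma \ref{NESTED}b) and minimality give $D(u)\cup D(v)\subseteq D(e)$. By lemma \ref{NESTED}a), neither $u$ nor $v$ depends on $e$. This is a GH3 pattern, a contradiction.

2) Of any two existential quantifiers with incomparable sets, one depends on all the universal quantifiers above their fork. Otherwise, either both miss the same one, giving a coordinated pattern, or each depends on one that the other misses, giving a GH2($\lor$) pattern.

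So there are pairs $(u,v)$ such that $D(u)$ is minimal, $D(v)$ is incomparable with it, and $u$ depends on all universal quantifiers above the fork. Choose a pair whose fork $c$ is deepest, and let $\chi$ be the disjunct of $c$ containing $u$. Suppose an existential quantifier $w$ of $\chi$ did not depend on some universal quantifier above $c$. By minimality $D(w)$ would be incomparable with $D(u)$, and by the previous paragraph $(u,w)$ would be such a pair with a deeper fork. Hence $\chi$ satisfies (ii). The induction hypothesis, R7 and R8 make $\chi$ first-order. Counting it now as a leaf makes $\theta$ smaller, and the induction hypothesis applies again.
\end{proof}

\section{Conclusions}

Modesty enters the proof only to guarantee that, whenever a formula does not split, some quantifier can be moved to its front. The argument is effective, gives equivalence on finite and infinite structures alike, and includes the first-order half of Sevenster's dichotomy for $IF$ prefixes as the prenex case. Whether every regular tree prefix is in FO or NP-complete, as asked in \cite{Bar2016}, is not decided here.

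\appendix

\section{Proof of proposition \ref{EQ}}\label{SOUND}

For R1--R7 it suffices to compare the two sides on a team $X$ whose domain consists of the variables quantified above the subformula. By regularity, neither side binds any of these variables. The rules R1, R5, R6 and R7 can be read off the semantical clauses.

\medskip\noindent
\emph{R2.} For any $F:X\to M$, the map $s\mapsto s(F(s)/u)$ is a bijection from $X$ onto $X[F/u]$. It matches splittings with splittings, and $V$-uniform functions with $(V\cup\{u\})$-uniform ones. Moreover, on either team every function is $\emptyset$-uniform. So an induction on $\chi$, for all $X$ and $F$ at once, gives
\[
M,X\models\chi\iff M,X[F/u]\models\chi|_u .
\]
This proves the rule for $\land$. For $\lor$, note in addition that $U$-uniform functions can be restricted from $X$ to a subteam, and extended from a subteam to $X$.

\medskip\noindent
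\emph{R3.} A $(U\cup\{a\})$-uniform function on $X[M/a]$ or $X[G/a]$ amounts to a $U$-uniform function on $X$, and likewise with the roles of the two quantifiers exchanged. So both sides say that, for some $U$-uniform $F$ on $X$, the team of assignments $s(m/a)(F(s)/u)$ with $s\in X$ satisfies $\psi$. Here $m$ ranges over $M$ if $Q=\forall$, while $m=G(s)$ for some $A$-uniform $G$ on $X$ if $Q=\exists$.

\medskip\noindent
\emph{R4.} Let $Y$ consist of the $s\in X$ that falsify $\chi$. We use flatness and downward closure. For $\lor$, both sides say that $M,Y[M/x]\models\psi$. For $\land$, both say that $Y=\emptyset$ and $M,X[M/x]\models\psi$.

\medskip\noindent
\emph{R8.} In every team reached while evaluating a regular sentence, two assignments that agree on the universally quantified variables are equal. Indeed, this holds for $\{\emptyset\}$, and it is preserved by passing to subteams and by quantifying a new variable. If $U$ contains only existentially quantified variables, every function on such a team is therefore $U$-uniform. \qed

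\end{document}
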